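\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dd}{\, \mathrm{d}}
\numberwithin{equation}{section}

\title{Minimal non-central sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hyperplane at distance $t\leq 1$ from the centre of $[-1,1]^n$ cuts out a section whose volume is at least $\min\{1,\sqrt2-t,\sqrt{6/\pi}\,e^{-3t^2/2}\}$ times that of a facet. For every $t$, this is the best possible dimension-free bound. We also confirm V.~Milman's conjecture that minimal sections are orthogonal to a diagonal of a face, in all dimensions when $t\leq 0.58$, and for all $t\leq 1$ when $n\geq 10^4$. The proofs combine Fourier analysis with a variational condition for critical non-central sections.
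\end{abstract}

\maketitle

\section{History and results}

Let $Q_n=[-1,1]^n$. For a unit vector $\a\in S^{n-1}$ and $t\geq0$, put
\[
A(\a,t)=2^{1-n}\,\vol_{n-1}\big(\{\x\in Q_n:\ \langle\x,\a\rangle=t\}\big).
\]
This is also the volume of the corresponding section of a cube of edge length~1, at distance $t/2$ from its centre. The central case is classical: Hadwiger~\cite{Ha72} and Hensley~\cite{He79} showed that $A(\a,0)\geq1$, and Ball~\cite{Ba86} proved that
\begin{equation}\label{ball}
A(\a,0)\leq\sqrt2 .
\end{equation}
Maximal sections close to a vertex were found by Moody, Stone, Zach and Zvavitch~\cite{MSZZ13} and by Pournin~\cite{Po23}. For the related problem on slabs, see Barthe and Koldobsky~\cite{BK03}.

We are concerned with {\em minimal} non-central sections. Only $t\leq1$ is of interest, since at larger distances the hyperplane can miss the cube. Call $\a$ {\em $k$-diagonal} if it has exactly $k$ non-zero coordinates, all of the same absolute value. V.~Milman conjectured that for each $t\in[0,1]$, every minimizer of $A(\cdot,t)$ is $k$-diagonal for some $k$ (see~\cite{KK11,Po24}). K\"onig and Koldobsky~\cite{KK11} treated dimensions 2 and~3. Local extremality of diagonal directions was studied by K\"onig~\cite{K21} and Pournin~\cite{Po24}; the latter showed that the main diagonal is a strict local minimizer when $n\geq4$ and $0.472\leq t\leq1$. A computational approach is developed in~\cite{BDLM26}.

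In general dimension, only non-sharp global bounds have been available. K\"onig and Rudelson~\cite{KR20} proved that $A(\a,1)>1/17$. An inequality of Melbourne, Tkocz and Wyczesany~\cite{MTW24} for symmetric isotropic convex bodies improves the constant to $\sqrt6\,e^{-\sqrt6}=0.211\ldots$, and Jakimiuk, Murawski and Nayar~\cite{JMN26} recently extended that inequality to smaller distances. These estimates are asymptotically optimal in the class of all such bodies, but not for the cube.

Our first result gives the optimal bound for the cube at every distance. Let
\[
g(t)=\sqrt{6/\pi}\;e^{-3t^2/2},\qquad t_1=\sqrt2-1,
\]
and let $t_2=0.5803\ldots$ be the solution of $g(t)=\sqrt2-t$ in $[t_1,1]$.

\begin{theorem}\label{thm1}
For every $n\geq2$ and every $\a\in S^{n-1}$,
\[
A(\a,t)\geq
\begin{cases}
1&\text{for } 0\leq t\leq t_1,\\
\sqrt2-t&\text{for } t_1\leq t\leq t_2,\\
g(t)&\text{for } t_2\leq t\leq1.
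\end{cases}
\]
Equality holds exactly when $\a$ is $1$-diagonal and $t\leq t_1$, or $\a$ is $2$-diagonal and $t_1\leq t\leq t_2$. For $t\geq t_2$, the bound is the limit of the values at the main diagonals as $n\to\infty$.
\end{theorem}

Thus Hadwiger's inequality persists precisely up to distance $\sqrt2-1$, and the best constant in the hyperplane theorem of K\"onig and Rudelson is $\sqrt{6/\pi}\,e^{-3/2}=0.308\ldots$. Theorem~\ref{thm1} proves Milman's conjecture for $t\leq t_2$ in all dimensions. The next result proves it for all distances once the dimension is large.

\begin{theorem}\label{thm2}
If $n\geq10^4$ and $0\leq t\leq1$, then every minimizer of $A(\cdot,t)$ on $S^{n-1}$ is $1$-diagonal, $2$-diagonal or $n$-diagonal.
\end{theorem}

We do not settle the conjecture for $4\leq n<10^4$ and $t>t_2$.

The approach comes from the work of Ambrus~\cite{Am22} on critical central sections. He differentiated the volume formula in order to express the volumes of the facets of a critical section by the volume of the section itself, a condition also found by Ivanov and Tsiutsiurupa~\cite{IT21}, and then compared the coordinates of the normal vector in pairs. (Variational methods have since led to the minimal central sections of the simplex~\cite{AG26}.) We use both steps, but we {\em let the distance vary along with the direction}. At a minimum of the ratio between $A$ and the proposed bound, the facet formula then assigns a negative volume to one facet unless $\a$ and $t$ lie in a restricted range, which can be handled directly. The separation of cases according to the largest coordinate goes back to Ball~\cite{Ba86}.

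\section{Critical non-central sections}

By symmetry, we assume throughout that $a_1\geq\ldots\geq a_n\geq0$, and we put $a_3=0$ if $n=2$. Let $X,X_1,X_2,\ldots$ be independent and uniform on $[-1,1]$, with characteristic function $\varphi(u)=\sin u/u$. Then $\frac12A(\a,\cdot)$ is the density of $\sum a_iX_i$. In particular, it is log-concave and non-increasing on $[0,\infty)$. If $a_2>0$, Fourier inversion gives
\begin{equation}\label{fourier}
A(\a,t)=\frac2\pi\int_0^\infty\prod_{i=1}^n\varphi(a_iu)\cos tu\dd u .
\end{equation}
Replacing the product by $e^{-u^2/6}$ yields $g(t)$.

We first dispose of the case $a_3=0$. Here $A(\a,t)=1/a_1$ for $t\leq a_1-a_2$, while for $a_1-a_2<t\leq1$ we have $A(\a,t)=(\ell-t)/(\ell^2-1)$ with $\ell=a_1+a_2$. The last fraction is strictly decreasing in $\ell$, so
\begin{equation}\label{planar}
\frac{\ell-t}{\ell^2-1}\geq\sqrt2-t\qquad(1<\ell\leq\sqrt2,\ 0\leq t\leq1),
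\end{equation}
with equality only for $\ell=\sqrt2$. Consequently,
\begin{equation}\label{twocoord}
A(\a,t)\geq\min\{1,\sqrt2-t\}\qquad\text{if } a_3=0 \text{ and } 0\leq t\leq1.
\end{equation}
Equality holds exactly for 1-diagonal $\a$ and $t\leq t_1$, and for 2-diagonal $\a$ and $t\geq t_1$.

Now let $a_2>0$, and write
\[
a=a_1,\qquad b=\sqrt{1-a^2},\qquad Z=\sum_{i\geq2}c_iX_i,\quad\text{where } c_i=a_i/b .
\]
Let $f_Z$ be the density of $Z$, and let $H(x)=2\int_0^xf_Z$. Then $H$ is odd, and $H(x)\leq\sqrt2\,x$ for $x\geq0$ by~\eqref{ball}. Convolution with the density of $aX_1$ gives
\begin{equation}\label{window}
2aA(\a,t)=H(x_+)+H(x_-),\qquad x_\pm=\frac{a\pm t}{b}.
\end{equation}
We shall repeatedly use that
\begin{equation}\label{xder}
\frac{\partial x_\pm}{\partial a}=\frac{1\pm at}{b^3}.
\end{equation}
For $t\leq1$, the function $(1-at)/b^3$ increases in $a\in[\frac12,1)$, because its derivative is at least $(2a-1)(1-a)/b^5$.

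\begin{lemma}\label{lemcrit}
Let $a_3>0$ and $0\leq t\leq1$, and suppose that $\a$ is a local minimizer of $A(\cdot,t)$ on $S^{n-1}$. Put $\rho=-\frac{\partial}{\partial t}\log A(\a,t)$. Then
\begin{equation}\label{facets}
\frac2b\,f_Z(x_\pm)=A(\a,t)\big(1-a^2\mp a\rho\,(1\mp at)\big).
\end{equation}
In particular,
\begin{equation}\label{crit}
a\rho\,(1-at)\leq1-a^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $a_3>0$, the density $f_Z$ is continuous. Also $A=A(\a,t)>0$, as $t<\sum a_i$. Let $y_\pm=2f_Z(x_\pm)/b$. Varying $a$ with $Z$ fixed moves $\a$ along a great circle, so the derivative of $A$ in $a$ vanishes. Differentiating~\eqref{window} in $a$ and in $t$ therefore gives
\[
2b^2A=(1+at)y_++(1-at)y_-,\qquad -2a\rho A=y_+-y_- .
\]
The solution of this linear system is~\eqref{facets}, and~\eqref{crit} expresses that $y_+\geq0$.
\end{proof}

The numbers $2^{n-1}f_Z(x_\pm)$ are the volumes of the intersections of our hyperplane with the facets $\{x_1=\mp1\}$ of $Q_n$. For $t=0$ we have $\rho=0$, and~\eqref{facets} becomes the condition of~\cite{Am22,IT21}. First-order conditions for non-central sections were also used in~\cite{KK11,K21}.

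Next, we compare two coordinates. Let $\psi(u)=3(\sin u-u\cos u)/u^3$ be the characteristic function of the density $\frac34(1-x^2)$ on $[-1,1]$. From $\varphi'(u)=-u\psi(u)/3$ and $(u^3\psi(u))'=3u^2\varphi(u)$ we get Lommel's identity
\[
\frac{\mathrm d}{\mathrm du}\Big[u^3\big(\psi(a_ju)\varphi(a_ku)-\varphi(a_ju)\psi(a_ku)\big)\Big]
=\frac{a_j^2-a_k^2}{3}\,u^4\psi(a_ju)\psi(a_ku).
\]
Integrating it, and writing $s_i=a_i^2$, we find that
\begin{equation}\label{pair}
\Big(\frac{\partial}{\partial s_k}-\frac{\partial}{\partial s_j}\Big)\varphi(a_ju)\varphi(a_ku)=\frac{s_j-s_k}{90}\,u^4\chi(u),
\end{equation}
where
\[
\chi(u)=\int_0^1 5r^4\,\psi(a_jru)\,\psi(a_kru)\dd r .
\]
Here $\chi$ is the characteristic function of a bounded random variable $W$ of variance $(s_j+s_k)/7$, whose law is a mixture of symmetric log-concave laws.

Finally, we need some information on the distribution of $Z$. By Archimedes' theorem, $Z$ has the law of $RX$, where $R=|\sum c_i\xi_i|$ and the $\xi_i$ are uniform on $S^2$, independent of each other and of $X$ (cf.~\cite{KKw01}). Hence, for $x>0$,
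\begin{equation}\label{radial}
H(x)=\EE\min\Big\{1,\frac xR\Big\},\qquad T(x):=\PP(|Z|>x)=\EE\Big(1-\frac xR\Big)_+ .
\end{equation}
If $a_3>0$, then $R$ has no atoms. From $\EE R^{2k}=(2k+1)\EE Z^{2k}$ we obtain
\[
\EE R^2=1,\qquad \EE R^4=\tfrac53-\tfrac23\sum c_i^4,\qquad
\EE R^6=\tfrac{35}9-\tfrac{14}3\sum c_i^4+\tfrac{16}9\sum c_i^6 ,
\]
and thus
\begin{equation}\label{moments}
\EE\,(R^2-1)^2\big(\tfrac73-R^2\big)=\tfrac{16}9\sum(c_i^4-c_i^6)\geq0 .
\end{equation}

\begin{lemma}\label{lemtail}
For $x>1$ we have $T(x)\leq0.0037\,(x-1)^{-2}$.
\end{lemma}

The comparison with a Gaussian variable used below is in the spirit of Lata\l a and Oleszkiewicz~\cite{LO95}. A sharp Gaussian tail bound is proved in~\cite{HTW23}.

\begin{proof}
Let $\Phi$ be smooth and even, with $\Phi'''\geq0$ on $[0,\infty)$. All the sums below are bounded, so we may cut off $\Phi$ far from the origin and apply~\eqref{pair} to its Fourier representation. This gives
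\[
\Big(\frac{\partial}{\partial s_k}-\frac{\partial}{\partial s_j}\Big)\EE\,\Phi\Big(\sum_i\sqrt{s_i}X_i\Big)=\frac{s_j-s_k}{90}\,\EE\,\Phi^{(4)}\Big(W+\sum_{i\neq j,k}\sqrt{s_i}X_i\Big),
\]
with $W$ independent of the $X_i$. The variable on the right is symmetric and unimodal, so its law is a mixture of uniform laws on intervals $[-r,r]$. The mean of $\Phi^{(4)}$ on such an interval is $\Phi'''(r)/r\geq0$. Therefore, moving two of the $s_i$ towards each other, with their sum fixed, does not decrease the expectation. It follows that $\EE\,\Phi(Z)\leq\EE\,\Phi(N^{-1/2}\sum_{i\leq N}X_i)$ for every $N\geq n$.

Gaussian smoothing extends this to $\Phi(z)=(|z|-1)_+^2$. Let $N\to\infty$. With $G$ standard normal, the Central Limit Theorem and the boundedness of the fourth moments give
\[
\EE\frac{(R-1)_+^3}{3R}=\EE(|Z|-1)_+^2\leq\frac23\Big(4\,\PP(G>\sqrt3)-\sqrt{\frac{3}{2\pi}}\,e^{-3/2}\Big)<0.0083 .
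\]
Now use~\eqref{radial} and the inequality $(R-x)_+\leq\frac4{27}(R-1)_+^3/(x-1)^2$.
\end{proof}

\section{Directions without a large coordinate}

In this section we estimate~\eqref{fourier} directly. Put $p=\sum a_i^4$, so that $a_1^4\leq p\leq a_1^2$.

\begin{proposition}\label{propsmall}
Let $a_1\leq0.55$. Then $A(\a,t)>\min\{1,\sqrt2-t\}$ for $0\leq t\leq0.58$, and
\[
A(\a,t)\geq g(t)+\frac p{400}\qquad\text{for } 0.58\leq t\leq1 .
\]
\end{proposition}

\begin{proof}
Introduce
\[
\Pi(u)=\prod_i\varphi(a_iu),\quad D(u)=e^{-u^2/6}-\Pi(u),\quad w(u)=\frac{u^4}{180}e^{-u^2/6},\quad u_0=\frac\pi{a_1}.
\]
By~\eqref{fourier},
\begin{equation}\label{split}
\frac\pi2\big(A(\a,t)-g(t)\big)=p\,\big(h(t)-E(t)\big),
\end{equation}
where
\begin{align*}
h(t)&=-\int_0^\infty w(u)\cos tu\dd u=\frac{\sqrt{3\pi/2}}{20}\,(18t^2-9t^4-3)\,e^{-3t^2/2},\\
E(t)&=\frac1p\int_0^\infty\big(D(u)-pw(u)\big)\cos tu\dd u .
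\end{align*}
On $[0,1]$, the function $h$ increases until $3t^2=5-\sqrt{10}$, and decreases afterwards. Evaluating it at the endpoints, we get
\begin{equation}\label{hvalues}
h(t_1)>-0.015,\qquad h>0.1334\ \text{ on }[0.58,1],\qquad h>0.1453\ \text{ on }[0.65,1].
\end{equation}
We are going to bound $E(t)$ from above for $t_1\leq t\leq1$.

\medskip
\noindent
{\bf The range $u\leq u_0$.} By Euler's product formula,
\[
e^{u^2/6}\,\Pi(u)=\prod_{i,k}(1-y_{ik})e^{y_{ik}},\qquad y_{ik}=\Big(\frac{a_iu}{k\pi}\Big)^2\in[0,1].
\]
Here $\sum y_{ik}^2=pu^4/90$ and $\sum y_{ik}^3=u^6\sum a_i^6/945$, where $p^2\leq\sum a_i^6\leq pa_1^2$. Since $0\leq1-(1-y)e^y\leq(y^2+y^3)/2$ on $[0,1]$, we have
\begin{equation}\label{upper}
0\leq D(u)\leq pw(u)\Big(1+\frac{2a_1^2u^2}{21}\Big)\leq1.94\,pw(u).
\end{equation}
In particular, $D-pw\leq0.0289\,u^2pw$.

For a lower bound, fix $v\leq5.5$; note that $u_0>5.71$. Let $u\leq v$, and put $q=pu^4/180$ and $\kappa=80/(7v^2)$. The inequality $(1-y)e^y\leq\exp(-y^2/2-y^3/3)$ gives
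\[
\frac{D(u)}{pw(u)}\geq\frac{1-e^{-q-\kappa q^2}}{q}.
\]
As a function of $q\geq0$, the numerator vanishes at 0, and is convex on an initial (possibly empty) interval and concave afterwards. So the infimum of the quotient on any interval is found at an endpoint. As $q\leq q_v:=0.3025\,v^4/180$, we conclude that
\begin{equation}\label{lower}
D\geq\lambda(v)\,pw\ \text{ on }[0,v],\qquad\lambda(v)=\min\Big\{1,\frac{1-e^{-q_v-\kappa q_v^2}}{q_v}\Big\}.
\end{equation}
For $v=4,\ 4.5,\ 5,\ 5.5$, the value $\lambda(v)$ exceeds $0.999,\ 0.89,\ 0.75,\ 0.59$, respectively.

\medskip
\noindent
{\bf The range $u>u_0$.} As in~\cite{Haa81,Ba86}, we separate the factors of $\Pi$, by the arithmetic--geometric mean inequality with weights $a_i^2$. Using also $\varphi(x)\leq e^{-x^2/6}$ on $[0,\pi]$ and $pu^4\geq\pi^4$, we get
\begin{equation}\label{tail}
|\Pi(u)|\leq(1-a_1^2)e^{-u^2/6}+L(u),\qquad e^{-u^2/6}\leq1.85\,pw(u),
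\end{equation}
where
\[
L(u)=\sum_{i:\ a_iu>\pi}a_i^2\,|\varphi(a_iu)|^{1/a_i^2}.
\]
Therefore,
\begin{equation}\label{tail2}
-pw-L\leq D-pw\leq pw+L+(1-a_1^2)e^{-u^2/6}.
\end{equation}

Let $J(s)=\int_\pi^\infty|\varphi|^s$. As $|\varphi|\leq1/\pi$ on $[\pi,\infty)$, the function $s^{3/2}J(s)$ decreases for $s\geq2$. Since $0.55^{-2}>3.3$,
\[
\int_0^\infty L=\sum_{a_i>0} a_iJ(a_i^{-2})\leq0.55^{-3}J(3.3)\,p .
\]
For $c=(k+\frac12)\pi$ with $k\geq1$, and $|z|\leq\pi/2$, convexity in $z^2/c^2\in[0,\frac19]$ gives
\[
\tfrac12\big((c+z)^{-3.3}+(c-z)^{-3.3}\big)\leq c^{-3.3}(1+0.446z^2).
\]
The weight $\cos^{3.3}z$ on $[-\frac\pi2,\frac\pi2]$ has mass $\sqrt\pi\,\Gamma(2.15)/\Gamma(2.65)<1.281$. The mean of $z^2$ with respect to it is at most the mean with respect to $\cos^3z$, which is $\frac{\pi^2}4-\frac{20}9<\frac14$. Moreover,
\[
\sum_{k\geq1}\big((k+\tfrac12)\pi\big)^{-3.3}\leq\Big(\frac{3\pi}2\Big)^{-3.3}+\Big(\frac{5\pi}2\Big)^{-3.3}+\frac1\pi\int_{3\pi}^\infty x^{-3.3}\dd x<0.00792 .
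\]
Thus $J(3.3)<1.281\cdot1.112\cdot0.00792$, and
\begin{equation}\label{lobes}
\int_0^\infty L\leq0.068\,p .
\end{equation}

The last term of~\eqref{tail2} matters only where $\cos tu>0$. This confines it to $u\geq v$, where $v=u_0$ in general and $v=\max\{u_0,7.24\}$ if $t\leq0.65$. Since $a_1\geq\pi/v$,
\[
\frac{1-a_1^2}{p}\int_v^\infty e^{-u^2/6}\dd u\leq\frac3{\pi^4}\,v(v^2-\pi^2)\,e^{-v^2/6}.
\]
The right-hand side decreases for $v\geq5$. So this term contributes at most $0.0175$ to $E(t)$, and at most $0.002$ if $t\leq0.65$.

\medskip
\noindent
{\bf Summing the errors.} By~\eqref{upper}, the interval $[0,\pi/(2t)]$ contributes at most
\[
E_0(t)=0.0289\int_0^{\pi/(2t)}u^2w(u)\cos tu\dd u
\]
to $E(t)$. Let $t\geq0.58$ and $u_1=\pi/1.16$. On the interval of integration, $w(u)\leq0.0326\,u$ and $\cos tu\leq0.58(u_1-u)$, whence $E_0(t)<0.004$. For $t=t_1$, we simply use $E_0(t_1)\leq0.0289\cdot3.8^2\int_0^4w<0.085$.

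For $u\geq\pi/(2t)$, apart from the last two terms of~\eqref{tail2}, the integrand $(D-pw)\cos tu$ is at most $\theta\,pw$, with $\theta$ as in the following table.
\[
\begin{array}{c|ccccc}
\text{interval}&[0,4]&[4,4.5]&[4.5,5]&[5,5.5]&[5.5,\infty)\\ \hline
\text{upper bound for }\int w&0.2031&0.0446&0.0330&0.0215&0.0238\\
\theta\text{ for }t\leq0.65&0.001&0.11&0.25&0.41&1\\
\theta\text{ for }t\leq1&0.001&0.11&0.25&0.62&1
\end{array}
\]Indeed, in the first four columns we use~\eqref{lower} wherever $\cos tu\leq0$. The cosine can be positive there only if $t>0.65$ and $u>4.5$. In that case we use~\eqref{upper}, together with $\cos tu\leq0.284$ on $[4.5,5]$ and $\cos tu\leq0.709$ on $[5,5.5]$. The last column follows from~\eqref{upper} and~\eqref{tail2}. The integrals of $w$ are read off from
\[
180\int_v^\infty w=(3v^3+27v)e^{-v^2/6}+27\int_v^\infty e^{-u^2/6}\dd u .
\]
The two rows of the table contribute at most $0.046$ and $0.0505$. Altogether,
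\begin{align*}
E(t)&\leq0.046+0.004+0.068+0.002=0.120&&\text{for }0.58\leq t\leq0.65,\\
E(t)&\leq0.0505+0.004+0.068+0.0175=0.140&&\text{for }0.65\leq t\leq1,\\
E(t_1)&\leq0.046+0.085+0.068+0.002=0.201.
\end{align*}
By~\eqref{hvalues}, $h-E>0.005$ on $[0.58,1]$, and~\eqref{split} gives the second assertion.

We also obtain $A(\a,t_1)>1.068-\frac2\pi\cdot0.3025\cdot0.216>1.02$, which covers $t\leq t_1$. Finally, let $m=\sqrt2-0.58$. The inequality
\[
A(\a,t)>m\,e^{(0.58-t)/m}
\]
holds at $t=0.58$, because $g(0.58)>m$. It holds at $t=t_1$ too, where the right-hand side is less than $1.018$. By log-concavity it holds in between, and its right-hand side is at least $m+0.58-t=\sqrt2-t$.
\end{proof}

Note that~\eqref{upper} and~\eqref{tail} are valid for every unit vector. For the main diagonal $\mathbf d_n=(1,\ldots,1)/\sqrt n$, they yield
\[
\int_0^\infty|D|\leq\frac1n\int_0^\infty\Big(1+\frac{2u^2}{21n}\Big)w(u)\dd u+\sqrt n\,\pi^{1-n}.
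\]
As $\int_0^\infty w<0.326$ and $\int_0^\infty u^2w<4.9$, it follows that
\begin{equation}\label{diagonal}
|A(\mathbf d_n,t)-g(t)|\leq\frac{0.22}n\qquad\text{for } n\geq10^4 .
\end{equation}

\section{Directions with a large coordinate}

For use in the proof of Theorem~\ref{thm2}, we establish a slightly stronger bound in the remaining case. Let
\[
\mu(t)=\min\{1,\ \sqrt2-t,\ 1.0002\,g(t)\}.
\]
For $c=1$ and $c=1.0002$, the function $cg(t)+t$ decreases on $[t_1,0.8]$ and is convex on $[0.58,1]$. It is greater than $\sqrt2$ at $0.58$, and smaller than $\sqrt2$ at $0.581$ and at~1. Also $g>1$ on $[0,t_1]$. Hence there is a number $\tau$ with $0.58<t_2<\tau<0.581$ such that the three expressions in the definition of $\mu$ are the active ones on $[0,t_1]$, $[t_1,\tau]$ and $[\tau,1]$, in this order.

\begin{proposition}\label{proplarge}
If $a_1\geq0.55$ and $a_3>0$, then $A(\a,t)>\mu(t)$ for $0\leq t\leq1$.
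\end{proposition}

We first treat the positions which Lemma~\ref{lemcrit} will not exclude.

\begin{lemma}\label{lemcases}
Let $a=a_1\geq0.55$ and $a_3>0$. Then:
\begin{itemize}
\item[(i)] $A(\a,t_1)>1$;
\item[(ii)] $A(\a,t)>\sqrt2-t$ if $a\leq1/\sqrt2$ and $t_1\leq t\leq0.581$;
\item[(iii)] $A(\a,t)>1.0002\,g(t)$ if $a\leq0.58$ and $0.58\leq t\leq0.67$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\leq t\leq a$, formulae~\eqref{window} and~\eqref{radial} give
\begin{equation}\label{concave}
2aA(\a,t)=\EE\Big[\min\Big\{1,\frac{a-t}{bR}\Big\}+\min\Big\{1,\frac{a+t}{bR}\Big\}\Big].
\end{equation}
In particular, $A(\a,\cdot)$ is concave on $[0,a]$. It is therefore enough to consider three cases.

\medskip
\noindent
{\bf Case A.} $t=t_1$. Put $x=a-t_1$, and let $r$ satisfy
\begin{equation}\label{radm}
\tfrac32x\leq r\leq\tfrac32\big((4a^2x)^{1/3}-x\big).
\end{equation}
With $y=bR$, the expression in brackets in~\eqref{concave} is at least
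\[
1+\frac{3x}{2r}-\frac{xy^2}{2r^3}.
\]
For $y\leq x$, this follows from the first inequality in~\eqref{radm}. For $x\leq y\leq2a-x$, it follows from the arithmetic--geometric mean inequality. For $y\geq2a-x$, the same inequality and~\eqref{radm} give
\[
\frac{2a}y+\frac{xy^2}{2r^3}\geq\frac{3(4a^2x)^{1/3}}{2r}\geq1+\frac{3x}{2r}.
\]
Equality occurs only for finitely many $y$, and $R$ has no atoms. Hence
\begin{equation}\label{gauss}
2aA(\a,t_1)>1+\frac{x}{2r}\Big(3-\frac{b^2}{r^2}\Big).
\end{equation}
The ratio $\xi=x/a$ lies in $[0.246,0.586]$. On this interval, the concave function $\frac32((4\xi)^{1/3}-\xi)$ exceeds $1.1$, and $\frac32\xi<1.1$. So every $r\in[\frac32x,1.1a]$ satisfies~\eqref{radm}. We take the one nearest to $b$.

If $r=b$, then~\eqref{gauss} says that $A(\a,t_1)>(\ell-t_1)/(\ell^2-1)$ with $\ell=a+b$, and~\eqref{planar} applies.

If $b<\frac32x$, then $a>0.8$, so $27x^2>4\geq2(1+a)$. The right-hand side of~\eqref{gauss} is then $2-4b^2/(27x^2)\geq2a$.

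If $b>1.1a$, then $a<0.68$, and we have to show that
\[
P(a)=(a-t_1)(4.63a^2-1)-2.662\,a^3(2a-1)\geq0 .
\]
On $[0.55,0.68]$, the cubic $P'$ is largest at $a=0.5816\ldots$, where it is less than $-0.02$. Thus $P(a)\geq P(0.68)>0.001$.

\medskip
\noindent
{\bf Case B.} $a\leq0.581$ and $a\leq t\leq0.67$. Let $\nu$ be either the function $\sqrt2-t$ on $[0.55,0.581]$, or the function $1.0002\,g(t)$ on $[0.58,0.67]$. Both are convex and at most $1.415-t$. By~\eqref{ball}, \eqref{window} and Lemma~\ref{lemtail},
\[
2a\big(A(\a,t)-\nu(t)\big)\geq F(a,t):=1-\sqrt2\,\frac{t-a}b-\frac{0.0037}{(x_+-1)^2}-2a\nu(t).
\]
In the present range $1<x_+<1.54$. By~\eqref{xder} and the remark following it,
\begin{align*}
\frac{\partial F}{\partial a}&=\sqrt2\,\frac{1-at}{b^3}+\frac{0.0074\,(1+at)}{b^3(x_+-1)^3}-2\nu(t)\\
&\geq(2.427-1.336\,t)+0.1-(2.83-2t)>0 .
\end{align*}
So $F(a,t)\geq F(0.55,t)$, and the latter is concave in $t$. At the endpoints it exceeds $0.012$ and $0.0014$ for the first choice of $\nu$, and $0.0015$ and $0.003$ for the second. Therefore $A(\a,t)>\nu(t)$.

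\medskip
\noindent
{\bf Case C.} $t=0.581\leq a\leq1/\sqrt2$. Here $0\leq x_-<0.2$. We claim that for $0<x\leq0.2$ and $r>0$,
\begin{equation}\label{minorant}
\min\Big\{1,\frac xr\Big\}\geq x\Big[\frac{3-r^2}2+\frac{(r^2-1)^2}4\Big(\frac73-r^2\Big)+9.6\Big(1-\frac{1.53}r\Big)_+\Big],
\end{equation}
with strict inequality unless $r=1$. For $r\leq x$, the bracket is less than $2.1$, so this is clear. For $r\geq x$, put $z=r-1$. Then~\eqref{minorant} is equivalent to
\[
K(z):=\frac{z^2}{12}\,(2-2z+40z^2+50z^3+21z^4+3z^5)\geq9.6\,(z-0.53)_+ .
\]
For $z\geq-1$, the polynomial in parentheses is at least $2-2z+8z^2>0$. On $[0,\infty)$ the function $K$ is convex, with $K(\frac23)>1.4$ and $9.6<K'(\frac23)<9.61$. Its tangent at $\frac23$ shows that $K(z)\geq9.6(z-0.521)_+$, which proves the claim.

Take expectations in~\eqref{minorant} with $r=R$, and use~\eqref{radial} and~\eqref{moments}. Together with~\eqref{window}, this gives
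\[
2aA(\a,t)\geq1+x_--T(x_+)+9.6\,x_-T(1.53),
\]
with strict inequality if $x_->0$. For $a\geq0.62$ we have $x_+>1.53$. Hence, by Lemma~\ref{lemtail},
\[
2a\big(A(\a,t)-\sqrt2+t\big)\geq\Delta(a)-\Lambda(a),
\]
again strictly if $x_->0$, where
\[
\Delta(a)=1+x_--2a(\sqrt2-t),\quad
\Lambda(a)=\frac{0.0037}{(x_+-1)^2}\cdot
\begin{cases}1&\text{if }a<0.62,\\(1-9.6\,x_-)_+&\text{if }a\geq0.62.\end{cases}
\]
By~\eqref{xder}, $\Delta$ is convex, and it vanishes together with its derivative at $1/\sqrt2$. So $\Delta$ is non-negative and decreasing in our range. The function $\Lambda$ is non-increasing as well. We have the following bounds.
\[
\begin{array}{c|ccccc}
a&0.581&0.60&0.62&0.64&0.66\\ \hline
\Delta(a)\geq&0.0318&0.0238&0.0165&0.0102&0.0053\\
\Lambda(a)\leq&0.0203&0.0164&0.0069&0.0029&0
\end{array}
\]
Each bound for $\Lambda$ is smaller than the bound for $\Delta$ in the next column, and $\Lambda=0$ for $a\geq0.66$. This completes Case~C.
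\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplarge}]
Consider the ratio $A(\a,t)/\mu(t)$ on the compact set
\[
\{\a\in S^{n-1}:\ \max_i|a_i|\geq0.55\}\times[0,1].
\]
It is continuous except at the points $(\pm\e_i,1)$, where the $\e_i$ are the standard basis vectors. By~\eqref{ball} and~\eqref{window},
\[
2aA(\a,t)\geq1-T(x_+)-\sqrt2\,(1-a)/b,
\]
so the lower limit of $A$ at these points is at least $\frac12>\mu(1)$.

Suppose that the proposition fails. By~\eqref{twocoord}, the ratio is at least 1 when $a_3=0$. Hence it attains its minimum, which is at most 1, at a point $(\a,t)$ with $a_3>0$. Lemma~\ref{lemcases}(i) shows that $t>t_1$.

We also have $a=a_1>0.55$. Indeed, if $a=0.55$, then Lemma~\ref{lemcases}(ii) rules out $t\leq0.58$, while for $t\geq0.58$, Proposition~\ref{propsmall} gives
\[
A(\a,t)\geq g(t)+0.55^4/400>1.0002\,g(t).
\]
Thus $\a$ is a local minimizer of $A(\cdot,t)$ on the sphere, and Lemma~\ref{lemcrit} applies. Moreover, the ratio cannot become smaller when $t$ is decreased. Therefore, $\rho$ is at least the left derivative of $-\log\mu$ at $t$.

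If $t\leq\tau$, this means that $\rho\geq1/(\sqrt2-t)$, and~\eqref{crit} yields
\[
a+(\sqrt2-2t)\,a^2\leq\sqrt2-t .
\]
The left-hand side increases with $a$, and equality holds at $a=1/\sqrt2$. So $a\leq1/\sqrt2$, which contradicts Lemma~\ref{lemcases}(ii).

If $t>\tau$, then $\rho\geq3t$, and~\eqref{crit} yields
\[
B(a,t):=1-3at+(3t^2-1)\,a^2\geq0 .
\]
For $0.58\leq t\leq1$, the function $B$ is convex in each variable separately, and $B(1,t)=3t(t-1)\leq0$. Checking the endpoints shows that $B(0.58,t)<0$ for $t\in[0.58,1]$, and that $B(0.55,t)<0$ for $t\in[0.67,1]$. Since $0.55<a<1$, it follows that $a<0.58$ and $t<0.67$. This contradicts Lemma~\ref{lemcases}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The asserted bound equals $\min\{1,\sqrt2-t,g(t)\}$. For $a_3=0$, the inequality and its equality cases follow from~\eqref{twocoord}. For $a_3>0$, Propositions~\ref{propsmall} and~\ref{proplarge} give strict inequality. The last statement follows from~\eqref{diagonal}.
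\end{proof}

\section{Minimal sections in high dimensions}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1}, we may assume that $t>t_2$. Let $\a$ be a minimizer which is not 2-diagonal. Comparing it with a 2-diagonal direction and with $\mathbf d_n$, we see from~\eqref{diagonal} that
\[
A(\a,t)\leq\min\{\sqrt2-t,\ g(t)+0.22/n\}\leq\mu(t).
\]
By~\eqref{twocoord} and Proposition~\ref{proplarge}, we must have $a_1<0.55$. Proposition~\ref{propsmall} then gives $p\leq88/n\leq0.0088$. Consequently,
\[
\delta:=a_1^2+a_n^2\leq\sqrt p+\frac1n<0.094 .
\]

Assume that $a_1>a_n$. Increase $s_n=a_n^2$ and decrease $s_1=a_1^2$ at unit speed. By~\eqref{fourier} and~\eqref{pair}, the derivative of $A$ along this variation is
\begin{equation}\label{derivative}
\frac{a_1^2-a_n^2}{45\pi}\int_0^\infty u^4\chi(u)\Psi(u)\cos tu\dd u,\qquad\Psi(u)=\prod_{1<i<n}\varphi(a_iu).
\end{equation}
Differentiation under the integral sign is permitted, since $|\chi|\leq1$ and the estimates below show that $u^4\Psi$ is integrable. We will prove that~\eqref{derivative} is negative. If $\chi\Psi$ is replaced by $e^{-u^2/6}$, the integral becomes $-180\,h(t)<-24$, by~\eqref{hvalues}. It remains to bound the error of this replacement.

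Let $\gamma(u)=e^{-(1-\delta)u^2/6}$. As $\chi$ is the characteristic function of a symmetric variable of variance $\delta/7$, both $\chi(u)$ and $e^{-\delta u^2/6}$ lie in $[1-\delta u^2/6,\,1]$. Hence
\[
|\chi\Psi-e^{-u^2/6}|\leq\frac{\delta u^2}6\,\gamma+|\Psi-\gamma| .
\]
Apply~\eqref{upper} and~\eqref{tail} to the unit vector $(a_2,\ldots,a_{n-1})/\sqrt{1-\delta}$, whose squared coordinates are less than $1/9.6$. After rescaling, they give
\[
|\Psi-\gamma|\leq1.94\,\frac{pu^4}{180}\,\gamma+|\Psi|\,\mathbf 1_{\{u>\pi/a_2\}}.
\]
Together with $|\varphi(x)|\leq1/x$, they also give
\[
\int_{\pi/a_2}^\infty u^4|\Psi|\dd u\leq(1-\delta)^{-5/2}\Big(\int_{9.7}^\infty v^4e^{-v^2/6}\dd v+\max_{s\geq9.6}\frac{s^{5/2}\pi^{5-s}}{s-5}\Big)<0.43 .
\]
Since $\int_0^\infty u^6\gamma<1243$ and $\int_0^\infty u^8\gamma<28800$, the total error is at most
\[
\frac{0.094}6\cdot1243+\frac{1.94\cdot0.0088}{180}\cdot28800+0.43<23 .
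\]
Thus~\eqref{derivative} is negative, contrary to the minimality of $\a$. Therefore $a_1=a_n$, and $\a$ is $n$-diagonal.
\end{proof}

\section{Concluding remarks}

The threshold $10^4$ has not been optimized, but Theorem~\ref{thm2} does need a restriction on the dimension. For $n=4$ and $t=0.7$, the values of $A$ at the 2-, 3- and 4-diagonal directions are $0.714\ldots$, $0.691\ldots$ and $0.696\ldots$, so none of the three directions listed in the theorem is a minimizer. A proof of Milman's conjecture in the remaining dimensions will have to allow for such additional diagonals.

Theorem~\ref{thm1} can also be stated as a sharp inequality for random walks in three dimensions. Let $\xi_1,\ldots,\xi_n$ be independent and uniform on $S^2$, and let $S=\sum a_i\xi_i$ with $\a\in S^{n-1}$. Archimedes' theorem gives $A(\a,t)=\EE\big[|S|^{-1}\mathbf 1_{\{|S|\geq t\}}\big]$. Taking $t=1$, we obtain in particular that $\PP(|S|\geq1)>0.308$, regardless of the number and the lengths of the steps. Probabilities of this type are the basis of the argument in~\cite{KR20}.

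\end{document}
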